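\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\Nt}{Nt}
\DeclareMathOperator{\Fin}{Fin}
\newcommand{\cNt}{\chi\mathrm{Nt}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cardb}{\mathfrak{b}}
\newcommand{\oplike}[1]{$#1^{\mathrm{op}}$\nobreakdash-like}
\newcommand{\splitter}[2]{$\la #1,#2\ra$\nobreakdash-splitter}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
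\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcO}{\mathcal{O}}

\begin{document}

\title{Strong colorings and the Noetherian type of products of compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Answering a question of Kojman, Milovich, and Spadaro, we construct in ZFC compact Hausdorff spaces $X$ and $Y$ whose Noetherian types satisfy $\Nt(X\times Y)<\min\{\Nt(X),\Nt(Y)\}$. The product can have countable Noetherian type while the factors have any two prescribed types. More generally, every order-reversing assignment of infinite cardinals to the nonempty finite subsets of an index set is realized by the Noetherian types of the finite subproducts of a family of compacta, which can be chosen zero-dimensional or convex. Under the P-ideal dichotomy, examples $X$ and $Y$ of weight $\omega_1$ exist if and only if $\cardb=\omega_1$.
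\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $\kappa$ be an infinite cardinal. A family of sets is \emph{\oplike{\kappa}} if each of its members is a subset of fewer than $\kappa$ of its members. The \emph{Noetherian type} $\Nt(X)$ of a space $X$ is the first infinite $\kappa$ for which some base of $X$ is \oplike{\kappa}. Using local bases at a point $p$ in place of bases, one obtains the \emph{local Noetherian type} $\cNt(p,X)$. Set $\cNt(X)=\sup_{p\in X}\cNt(p,X)$.
\end{definition}

All spaces are nonempty and Hausdorff, a \emph{compactum} is a compact space, and bases consist of nonempty sets. We write $w(X)$ for the weight of $X$ and $\chi(p,X)$ for the character of $p$. Directly from the definitions, $\cNt(X)\leq\Nt(X)\leq w(X)^+$. Note also that a base is \oplike{\kappa} exactly when every nonempty open set is contained in fewer than $\kappa$ of its members.

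The function $\Nt$ is due to Peregudov~\cite{peregudov}. Spaces of countable Noetherian type go back to Peregudov and Shapirovski\u{\i}~\cite{ps}, and they are the spaces with an open-in-finite base of Balogh, Bennett, Burke, Gruenhage, Lutzer, and Mashburn~\cite{oif}. One always has $\Nt(X\times Y)\leq\max\{\Nt(X),\Nt(Y)\}$ \cite{peregudov}. The inequality can be strict, since a theorem of Malykhin~\cite{malykhin} gives $\Nt(X\times 2^{w(X)})=\omega$. In that example, however, the second factor already has countable Noetherian type.

Kojman, Milovich, and Spadaro~\cite[Example 2.29]{kms} showed that a product can do better than both of its factors. Starting from two directed sets of Todor\v{c}evi\'c~\cite{toddirected}, they built noncompact Tychonoff spaces $X$ and $Y$ of uncountable local Noetherian type with $\Nt(X\times Y)=\omega$. For several classes of compacta, on the other hand, Noetherian type is known to be preserved by finite powers (see \cite[Section 6]{milovich} and \cite[Section 2]{kms}). Question 2.30 of \cite{kms} asks whether compact $X$ and $Y$ can satisfy
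\begin{equation}\label{EQdrop}
\Nt(X\times Y)<\min\{\Nt(X),\Nt(Y)\}.
\end{equation}

We will show in ZFC that they can, and that the drop can be arbitrarily large. Indeed, the Noetherian types of all the finite subproducts of a family of compacta can be prescribed simultaneously, provided only that adding a factor is never required to raise the type (Theorem~\ref{THMmain}). For instance, for each $n$ there are $n$ compacta whose product has countable Noetherian type although every product of a nonempty proper subfamily has Noetherian type $\aleph_\omega$. These examples have large weight. The least conceivable weight is $\omega_1$, and here the answer depends on the following cardinal.

\begin{definition}
The cardinal $\cardb$ is the least size of a set $F\subseteq\omega^\omega$ such that for every $g\in\omega^\omega$ some $h\in F$ satisfies $h(n)\geq g(n)$ for infinitely many $n$.
\end{definition}

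If $\cardb=\omega_1$, then \eqref{EQdrop} holds for two compacta of weight $\omega_1$ (Theorem~\ref{THMsmallb}). If $\cardb>\omega_1$ and the P-ideal dichotomy holds, then there are no such compacta (Theorem~\ref{THMpid}).

\section{Basic results}

Our upper bounds for Noetherian type come from splitters. The next definition and the two lemmas after it are, up to small changes in the hypotheses, due to Milovich~\cite[Section 2]{milovich}. We include the short proofs.

\begin{definition}
Let $\omega\leq\kappa\leq\lambda$. A sequence $\la\mcF_\alpha\ra_{\alpha<\lambda}$ of finite open covers of $X$ is a \emph{\splitter{\lambda}{\kappa}} of $X$ if, for every nonempty open $W\subseteq X$, there are fewer than $\kappa$ indices $\alpha$ such that $W$ is contained in a member of $\mcF_\alpha$.
\end{definition}

Any other index set of size $\lambda$ will do equally well. Since projections are open, a splitter of $X$ pulls back to a splitter of $X\times Y$ with the same parameters.

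\begin{lemma}\label{LEMupper}
If $w(X)\leq\lambda$ and $X$ has a \splitter{\lambda}{\kappa}, then $\Nt(X)\leq\kappa$.
\end{lemma}
\begin{proof}
Let $\la\mcF_\alpha\ra_{\alpha<\lambda}$ be the splitter and let $\la U_\alpha\ra_{\alpha<\lambda}$ list a base, possibly with repetitions. The nonempty sets $U_\alpha\cap V$ with $\alpha<\lambda$ and $V\in\mcF_\alpha$ form a base. A nonempty open set lies in such a set for fewer than $\kappa$ values of $\alpha$, and each $\alpha$ contributes finitely many sets.
\end{proof}

\begin{lemma}\label{LEMgetsplitter}
Suppose $X$ is compact, no point of $X$ has a local base of size less than $\lambda$, and $\Nt(X)\leq\kappa\leq\lambda$. Then $X$ has a \splitter{\lambda}{\kappa}.
\end{lemma}
\begin{proof}
Let $\mcC$ be a \oplike{\kappa} base. Every point is in at least $\lambda$ members of $\mcC$, so $\mcC$ remains a cover when fewer than $\lambda$ of its members are removed. Hence, we can recursively choose pairwise disjoint finite subfamilies $\mcF_\alpha\subseteq\mcC$, for $\alpha<\lambda$, each of which covers $X$. They form a \splitter{\lambda}{\kappa}.
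\end{proof}

\begin{proposition}\label{PROmonotone}
Suppose $X$ and $Y$ are compacta of weight $\lambda>\omega$ and every point of $X$ has character $\lambda$. Then $\Nt(X\times Y)\leq\Nt(X)$.
\end{proposition}
\begin{proof}
This is trivial if $\Nt(X)=\lambda^+$. Otherwise, $X$ has a \splitter{\lambda}{\Nt(X)} by Lemma~\ref{LEMgetsplitter}. Pull it back to $X\times Y$ and apply Lemma~\ref{LEMupper}.
\end{proof}

\section{Spaces of order-reversing functions}

Throughout this section, $\lambda$ is a regular uncountable cardinal. For the rest of the paper, fix $L$ to be either $\{0,1\}$ or $[0,1]$. Every argument works for both choices.

\begin{definition}
A \emph{$\lambda$-family} is a set $P$ of nonempty subsets of $\lambda$ such that $\card{P}=\lambda$, every member of $P$ has size less than $\lambda$, and $\{\alpha\}\in P$ for all $\alpha<\lambda$. Given such a $P$, set
\begin{equation*}
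K(P)=\{x\in L^P: x(G)\geq x(H)\text{ whenever }G,H\in P\text{ and }G\subseteq H\}.
\end{equation*}
\end{definition}

The set $K(P)$ is closed in $L^P$, so it is a compactum. If $L=[0,1]$, then it is convex. If $L=\{0,1\}$, then it is zero-dimensional; it is the Stone space of a poset Boolean algebra in the sense of Abraham, Bonnet, Kubi\'s, and Rubin~\cite{abkr}.

\begin{lemma}\label{LEMKsplitter}
Let $\omega\leq\kappa\leq\lambda$, let $s$ be a nonempty finite set, and let $P_i$ be a $\lambda$-family for each $i\in s$. Suppose $\card{\bigcap_{i\in s}H_i}<\kappa$ for all $\la H_i\ra_{i\in s}\in\prod_{i\in s}P_i$. Then $\prod_{i\in s}K(P_i)$ has a \splitter{\lambda}{\kappa}.
\end{lemma}
\begin{proof}
Set $X=\prod_{i\in s}K(P_i)$. For $\alpha<\lambda$ and $i\in s$, set
\begin{align*}
U_\alpha&=\{x\in X: x_j(\{\alpha\})>0\text{ for all }j\in s\},\\
V_{\alpha,i}&=\{x\in X: x_i(\{\alpha\})<1\}.
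\end{align*}
Then $\mcF_\alpha=\{U_\alpha\}\cup\{V_{\alpha,i}:i\in s\}$ is a finite open cover of $X$.

Suppose $W\subseteq X$ is open and $x\in W$. Choose finite sets $\mcG_i\subseteq P_i$ such that $W$ contains every $y\in X$ for which $y_i$ agrees with $x_i$ on $\mcG_i$ for all $i\in s$. For $i\in s$ and $H\in P_i$, set
\begin{align*}
x_i^-(H)&=\max\bigl(\{0\}\cup\{x_i(G):G\in\mcG_i\text{ and }H\subseteq G\}\bigr),\\
x_i^+(H)&=\min\bigl(\{1\}\cup\{x_i(G):G\in\mcG_i\text{ and }G\subseteq H\}\bigr).
\end{align*}
Both functions are order-reversing and agree with $x_i$ on $\mcG_i$. Hence, $x^-,x^+\in W$.

If $W\subseteq V_{\alpha,i}$, then $x_i^+(\{\alpha\})<1$, so $\{\alpha\}\in\mcG_i$. This happens for only finitely many $\alpha$. If $W\subseteq U_\alpha$, then $x_i^-(\{\alpha\})>0$ for all $i\in s$, so $\alpha\in\bigcap_{i\in s}\bigcup\mcG_i$. This last set is a finite union of sets of size less than $\kappa$. Thus, $\la\mcF_\alpha\ra_{\alpha<\lambda}$ is a \splitter{\lambda}{\kappa}.
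\end{proof}

\begin{lemma}\label{LEMcharacter}
Suppose $0<\card{J}\leq\lambda$ and $P_i$ is a $\lambda$-family for each $i\in J$. Then $X=\prod_{i\in J}K(P_i)$ satisfies $\chi(p,X)=w(X)=\lambda$ for all $p\in X$.
\end{lemma}
\begin{proof}
Since $X$ embeds in $L^\lambda$, we have $w(X)\leq\lambda$. By Lemma~\ref{LEMKsplitter}, each factor has a \splitter{\lambda}{\lambda}; hence, $X$ has one too, say $\la\mcF_\alpha\ra_{\alpha<\lambda}$. Let $\mcB$ be a local base at $p$. For each $\alpha$, some member of $\mcB$ is contained in a member of $\mcF_\alpha$, and no member of $\mcB$ does this for $\lambda$-many $\alpha$. Since $\lambda$ is regular, $\card{\mcB}\geq\lambda$.
\end{proof}

\begin{definition}
Let $\omega\leq\mu<\lambda$. A sequence $\la P_i\ra_{i\in J}$ of $\lambda$-families is \emph{$\mu$-bounding} if the following holds. Whenever $0<n<\omega$, the indices $i_0,\dots,i_{n-1}\in J$ are given (not necessarily distinct), and $H_{\xi,k}\in P_{i_k}$ for all $\xi<\lambda$ and $k<n$, there exist $A\in[\lambda]^\mu$ and sets $G_k\in P_{i_k}$ such that $H_{\xi,k}\subseteq G_k$ for all $\xi\in A$ and $k<n$.
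\end{definition}

\begin{lemma}\label{LEMlower}
Suppose $0<\card{J}<\lambda$ and $\la P_i\ra_{i\in J}$ is a $\mu$-bounding sequence of $\lambda$-families. Then $\cNt\bigl(\prod_{i\in J}K(P_i)\bigr)>\mu$.
\end{lemma}
\begin{proof}
Let $X$ be the product and let $p\in X$ be the point all of whose coordinates are the constant function $1$. Let $\mcB$ be a local base at $p$. By Lemma~\ref{LEMcharacter}, there are pairwise distinct $B_\xi\in\mcB$ for $\xi<\lambda$. Each $B_\xi$ contains a set of the form
\begin{equation*}
\{x\in X: x_{i_k}(H_{\xi,k})>1-1/m\text{ for all }k<n\},
\end{equation*}
where $m$ and $n$ are positive integers, $i_k\in J$, and $H_{\xi,k}\in P_{i_k}$. There are fewer than $\lambda$ possibilities for $m$, $n$, and $\la i_k\ra_{k<n}$, so we may assume that these do not depend on $\xi$. Take $A$ and $\la G_k\ra_{k<n}$ as in the definition of $\mu$-bounding. Then
\begin{equation*}
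\{x\in X: x_{i_k}(G_k)>1-1/m\text{ for all }k<n\}
\end{equation*}
is a neighborhood of $p$. It is contained in $B_\xi$ for all $\xi\in A$, because $x_{i_k}(H_{\xi,k})\geq x_{i_k}(G_k)$ for such $\xi$. It also contains a member of $\mcB$. Thus, $\mcB$ is not \oplike{\mu}.
\end{proof}

\section{Products with prescribed Noetherian types}

By Lemmas~\ref{LEMKsplitter} and \ref{LEMlower}, we need families within which large unions are plentiful, but between which intersections are small. We will take homogeneous sets of a coloring of pairs, much as in Galvin's examples of nonproductive chain conditions~\cite{galvin}. The coloring is provided by the following theorem of ZFC, whose conclusion is known as $\mathrm{Pr}_1(\lambda,\lambda,\lambda,\theta)$.

\begin{theorem}[{Shelah~\cite[Theorem 2.2]{shelah}}]\label{THMshelah}
Suppose $\theta$ is an infinite regular cardinal, $\lambda$ is the successor of a regular cardinal, and $\lambda\geq\theta^{+++}$. Then there exists $c\colon[\lambda]^2\to\lambda$ with the following property. If $\gamma<\lambda$ and $\la b_\xi\ra_{\xi<\lambda}$ is a sequence of pairwise disjoint subsets of $\lambda$, each of size less than $\theta$, then there are $\xi<\eta<\lambda$ such that $c(\{\alpha,\beta\})=\gamma$ for all $\alpha\in b_\xi$ and $\beta\in b_\eta$.
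\end{theorem}

For suitable $\lambda$, the pair $\{\xi,\eta\}$ can be improved to a large set. The argument is the usual one for the unbalanced partition relation of Erd\H{o}s and Rado~\cite{erdosrado}.

\begin{lemma}\label{LEMcoloring}
Let $\kappa$ be an infinite cardinal, let $\lambda=(2^\kappa)^{+++}$, and let $T$ be a set with $0<\card{T}\leq\lambda$. Then $\card{\gamma}^\kappa<\lambda$ for all $\gamma<\lambda$, and there exists $c\colon[\lambda]^2\to T$ with the following property. If $t\in T$ and $\la b_\xi\ra_{\xi<\lambda}$ is a sequence of pairwise disjoint, possibly empty, subsets of $\lambda$ of size at most $\kappa$, then there exists $A\in[\lambda]^\kappa$ such that $c(\{\alpha,\beta\})=t$ whenever $\xi,\eta\in A$ are distinct, $\alpha\in b_\xi$, and $\beta\in b_\eta$.
\end{lemma}
\begin{proof}
By Hausdorff's formula, $((2^\kappa)^{++})^\kappa=(2^\kappa)^{++}$, which gives the first assertion. Apply Theorem~\ref{THMshelah} with $\theta=\kappa^+$, and let $c$ be the resulting coloring followed by a surjection from $\lambda$ to $T$.

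Given $t$ and $\la b_\xi\ra_{\xi<\lambda}$, call a set $A\subseteq\lambda$ \emph{linked} if $c(\{\alpha,\beta\})=t$ whenever $\xi,\eta\in A$ are distinct, $\alpha\in b_\xi$, and $\beta\in b_\eta$. Every subset of $\lambda$ of size $\lambda$ contains a linked pair. Suppose that no linked set has size $\kappa$. For each $\delta<\lambda$ of cofinality $\kappa^+$, choose a maximal $A_\delta\subseteq\delta$ such that $A_\delta\cup\{\delta\}$ is linked. Then $\card{A_\delta}<\kappa$, so $A_\delta$ is bounded in $\delta$. By the Pressing Down Lemma and the first assertion, there are a stationary set $S$ and a set $A$ such that $A_\delta=A$ for all $\delta\in S$. Choose a linked pair $\delta<\varepsilon$ in $S$. Then $A\cup\{\delta,\varepsilon\}$ is linked, contrary to the maximality of $A_\varepsilon$.
\end{proof}

\begin{definition}
For a set $I$, let $\Fin(I)$ denote the set of nonempty finite subsets of $I$.
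\end{definition}

\begin{theorem}\label{THMmain}
Let $I$ be a nonempty set and let $f$ assign an infinite cardinal to each member of $\Fin(I)$ in such a way that $s\subseteq t$ implies $f(s)\geq f(t)$. Then there are compacta $X_i$, for $i\in I$, such that every nonempty $J\subseteq I$ satisfies
\begin{equation*}
\Nt\Bigl(\prod_{i\in J}X_i\Bigr)=\cNt\Bigl(\prod_{i\in J}X_i\Bigr)=\min\{f(s):s\in\Fin(J)\}.
\end{equation*}
In particular, $\Nt(\prod_{i\in s}X_i)=f(s)$ for all $s\in\Fin(I)$. The $X_i$ can be chosen to be all zero-dimensional, or to be all convex subsets of Tychonoff cubes.
\end{theorem}
\begin{proof}
Choose a cardinal $\kappa\geq\card{I}$ that bounds the range of $f$. Let $\lambda$ and $c\colon[\lambda]^2\to\Fin(I)$ be as in Lemma~\ref{LEMcoloring}. Given $u\in\Fin(I)$, call $E\subseteq\lambda$ a \emph{$u$-set} if $u\subseteq c(\{\alpha,\beta\})$ for all distinct $\alpha,\beta\in E$. For $H\subseteq\lambda$, set
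\begin{equation*}
\norm{H}_u=\sup\{\card{E}:E\subseteq H\text{ and }E\text{ is a $u$-set}\}.
\end{equation*}
For each $i\in I$, let $P_i$ be the set of all nonempty $\{i\}$-sets $H$ such that
\begin{equation}\label{EQsmall}
\norm{H}_u<f(u)\text{ for all }u\in\Fin(I).
\end{equation}
All singletons are in $P_i$. If $H\in P_i$, then $\card{H}=\norm{H}_{\{i\}}<\kappa$. Since $\lambda^\kappa=\lambda$, it follows that $P_i$ is a $\lambda$-family. Set $X_i=K(P_i)$. Fix a nonempty $J\subseteq I$, and set $X=\prod_{i\in J}X_i$ and $\nu=\min\{f(s):s\in\Fin(J)\}$. It suffices to prove $\Nt(X)\leq\nu\leq\cNt(X)$.

First, we prove $\Nt(X)\leq\nu$. Choose $s\in\Fin(J)$ with $f(s)=\nu$. If $H_i\in P_i$ for each $i\in s$, then $\bigcap_{i\in s}H_i$ is an $s$-set, so it has size less than $\nu$ by \eqref{EQsmall}. By Lemma~\ref{LEMKsplitter}, $\prod_{i\in s}X_i$ has a \splitter{\lambda}{\nu}. Hence, so does $X$. By Lemmas~\ref{LEMcharacter} and \ref{LEMupper}, $\Nt(X)\leq\nu$.

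Second, we prove $\nu\leq\cNt(X)$. Let $\mu$ be a cardinal with $\omega\leq\mu<\nu$. By Lemma~\ref{LEMlower}, it suffices to show that $\la P_i\ra_{i\in J}$ is $\mu$-bounding. Suppose that $i_0,\dots,i_{n-1}\in J$ and that $H_{\xi,k}\in P_{i_k}$ for all $\xi<\lambda$ and $k<n$. Set $t=\{i_k:k<n\}$ and $a_\xi=\bigcup_{k<n}H_{\xi,k}$. By the $\Delta$-System Lemma \cite[II.1.6]{kunen}, we may assume there is a set $r$ such that $a_\xi\cap a_\eta=r$ for all distinct $\xi,\eta<\lambda$. There are at most $2^\kappa$ subsets of $r$, and at most $2^\kappa$ functions from $\Fin(I)$ to $\kappa$. Hence, we may also assume that, for all $k<n$ and $u\in\Fin(I)$, neither the set $H_{\xi,k}\cap r$ nor the cardinal $\rho_{k,u}=\norm{H_{\xi,k}}_u$ depends on $\xi$.

Set $b_\xi=a_\xi\setminus r$. By Lemma~\ref{LEMcoloring}, there exists $A\in[\lambda]^\mu$ such that
\begin{equation}\label{EQcross}
c(\{\alpha,\beta\})=t\text{ whenever }\xi,\eta\in A\text{ are distinct, }\alpha\in b_\xi\text{, and }\beta\in b_\eta.
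\end{equation}
Fix $k<n$ and set $G_k=\bigcup_{\xi\in A}H_{\xi,k}$. It remains to show that $G_k\in P_{i_k}$. For each $\xi\in A$, we have $G_k\cap a_\xi=H_{\xi,k}$. Hence, a subset of $G_k$ that meets at most one of the sets $b_\xi$ with $\xi\in A$ is contained in a single $H_{\xi,k}$. In particular, two distinct elements of $G_k$ either lie in a common $H_{\xi,k}$ or, by \eqref{EQcross}, form a pair of color $t$. In both cases the color contains $i_k$. Thus, $G_k$ is an $\{i_k\}$-set.

Finally, let us verify \eqref{EQsmall} for $G_k$. Let $u\in\Fin(I)$. If $u\subseteq t$, then $\mu<\nu\leq f(t)\leq f(u)$; whence, $\norm{G_k}_u\leq\mu\cdot\rho_{k,u}<f(u)$. If $u\not\subseteq t$, then, by \eqref{EQcross}, a $u$-set contained in $G_k$ meets at most one $b_\xi$ with $\xi\in A$; whence, $\norm{G_k}_u=\rho_{k,u}<f(u)$.
\end{proof}

Taking $I=\{0,1\}$, we answer the question of Kojman, Milovich, and Spadaro.

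\begin{corollary}\label{CORtwo}
For all infinite cardinals $\kappa_0$ and $\kappa_1$, there are compacta $X$ and $Y$ such that $\Nt(X)=\cNt(X)=\kappa_0$ and $\Nt(Y)=\cNt(Y)=\kappa_1$, but $\Nt(X\times Y)=\omega$.
\end{corollary}

\begin{remark}
By Lemma~\ref{LEMcharacter}, the spaces of Theorem~\ref{THMmain} share an uncountable weight, which is also the character of each of their points. By Proposition~\ref{PROmonotone}, the map $s\mapsto\Nt(\prod_{i\in s}X_i)$ is order-reversing on $\Fin(I)$ for every family of compacta of this kind. So, for such families, Theorem~\ref{THMmain} describes exactly which maps occur.
\end{remark}

\section{Compacta of weight $\omega_1$}

Metrizable compacta have countable Noetherian type, so compacta satisfying \eqref{EQdrop} have weight at least $\omega_1$. To reach this weight, we replace homogeneous sets by a variant of Todor\v{c}evi\'c's directed sets of compact subsets of stationary sets~\cite{toddirected}, which also underlie the noncompact example in \cite{kms}. These families have size $2^\omega$. We cut them down to size $\omega_1$ with an unbounded set of functions; see \cite{todpartition} for earlier uses of $\cardb=\omega_1$ of this kind.

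\begin{theorem}\label{THMsmallb}
Suppose $\cardb=\omega_1$. Then there are compacta $X_0$ and $X_1$ of weight $\omega_1$ such that $\Nt(X_0)=\Nt(X_1)=\omega_1$ and $\Nt(X_0\times X_1)=\omega$.
\end{theorem}
\begin{proof}
Partition $\omega_1$ into stationary sets $S_0$ and $S_1$. For $i<2$, let $\tau_i$ be the topology on $\omega_1$ obtained from the order topology by isolating every point of $S_{1-i}$. Let $D_i$ be the set of nonempty $\tau_i$-compact sets. On each $H\in D_i$, the topology $\tau_i$ agrees with the order topology. Hence, $H$ is countable and compact in the order topology of $\omega_1$, and all of its accumulation points are in $S_i$. Therefore, $H_0\cap H_1$ is finite for all $H_0\in D_0$ and $H_1\in D_1$.

Let $\theta$ be a sufficiently large regular cardinal. Let $M$ be the union of an increasing sequence $\la M_\xi\ra_{\xi<\omega_1}$ of countable elementary submodels of $H(\theta)$ such that $S_0\in M_0$ and $M_\xi\in M_{\xi+1}$ for all $\xi$. Then $\omega_1\subseteq M$, and every countable subset of $M$ is contained in a countable element of $M$. By elementarity, a witness to $\cardb=\omega_1$ is an element of $M$, and hence a subset of $M$. Set $P_i=D_i\cap M$. This is an $\omega_1$-family closed under finite unions. Set $X_i=K(P_i)$. By Lemmas~\ref{LEMKsplitter}, \ref{LEMcharacter}, and \ref{LEMupper}, we have $w(X_i)=\omega_1$, $\Nt(X_i)\leq\omega_1$, and $\Nt(X_0\times X_1)=\omega$.

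Fix $i<2$ and a sequence $\la H_\xi\ra_{\xi<\omega_1}$ in $P_i$. By Lemma~\ref{LEMlower} and closure under finite unions, it suffices to find $H\in P_i$ that contains $H_\xi$ for infinitely many $\xi$. If $\xi\in S_{1-i}$ is a limit ordinal, then $H_\xi\cap\xi$ is bounded in $\xi$. By the Pressing Down Lemma, there exist $\gamma<\omega_1$ and an uncountable $T\subseteq(\gamma,\omega_1)$ such that $H_\xi\cap\xi\subseteq[0,\gamma]$ for all $\xi\in T$. For $\xi\in T$, set $r_\xi=H_\xi\cap[0,\gamma]$, which is $\tau_i$-compact.

The subspace $[0,\gamma]$ of $\la\omega_1,\tau_i\ra$ is open and second countable. Let $\mcO$ be the countable set of finite unions of members of a countable base of this subspace. Choose $\zeta\in T$ such that every $O\in\mcO$ containing $r_\zeta$ contains $r_\xi$ for uncountably many $\xi\in T$; all but countably many elements of $T$ have this property. Since $r_\zeta$ is compact and belongs to $M$, there is in $M$ a decreasing sequence $\la O_n\ra_{n<\omega}$ of $\tau_i$-open supersets of $r_\zeta$ such that every $\tau_i$-open superset of $r_\zeta$ contains some $O_n$. By our choice of $\zeta$, each of the sets $T_n=\{\xi\in T:r_\xi\subseteq O_n\}$ is uncountable.

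There is a club of limit ordinals $\delta\in(\gamma,\omega_1)$ such that, for each $n$, the set $\{\xi\in T_n\cap\delta:H_\xi\subseteq\delta\}$ is cofinal in $\delta$. Choose such a $\delta$ in $S_i$, and choose an increasing sequence $\la\delta_n\ra_{n<\omega}\in M$ cofinal in $\delta$. Set $W_n=O_n\cup(\delta_n,\delta)$. Choose a strictly increasing sequence $\la\xi_n\ra_{n<\omega}$ such that $\xi_n\in T_n\cap(\delta_n,\delta)$ and $H_{\xi_n}\subseteq\delta$. Then $H_{\xi_n}\subseteq r_{\xi_n}\cup[\xi_n,\delta)\subseteq W_n$.

The sequence $\la H_{\xi_n}\ra_{n<\omega}$ need not be in $M$. However, there are a sequence $\la G_k\ra_{k<\omega}\in M$ of elements of $D_i$ and a function $g\in\omega^\omega$ such that $H_{\xi_n}=G_{g(n)}$ for all $n$. Choose $h\in\omega^\omega\cap M$ such that $h(n)\geq g(n)$ for infinitely many $n$. Set
\begin{equation*}
H=r_\zeta\cup\{\delta\}\cup\bigcup_{n<\omega}\bigcup\{G_k:k\leq h(n)\text{ and }G_k\subseteq W_n\}.
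\end{equation*}
Then $H\in M$, and $H_{\xi_n}\subseteq H$ whenever $h(n)\geq g(n)$. Since $\delta\in S_i$, every $\tau_i$-open superset of the compact set $r_\zeta\cup\{\delta\}$ contains $W_n$ for all but finitely many $n$. The part of $H$ outside such an open set is therefore covered by finitely many compact sets $G_k\subseteq H$. Thus, $H$ is $\tau_i$-compact, so $H\in P_i$.
\end{proof}

For the converse, we examine when a splitter of a product yields a splitter of a factor.

\begin{lemma}\label{LEMrectangles}
Suppose $X$ and $Y$ are compacta and $X\times Y$ has a \splitter{\lambda}{\kappa}. Then there are finite open covers $\mcA_\alpha$ of $X$ and $\mcB_\alpha$ of $Y$, for $\alpha<\lambda$, such that $\card{A(U)\cap B(V)}<\kappa$ for all nonempty open $U\subseteq X$ and $V\subseteq Y$, where
\begin{align*}
A(U)&=\{\alpha<\lambda:U\text{ is contained in a member of }\mcA_\alpha\},\\
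B(V)&=\{\alpha<\lambda:V\text{ is contained in a member of }\mcB_\alpha\}.
\end{align*}
Consequently, $X$ or $Y$ has a \splitter{\lambda}{\lambda}.
\end{lemma}
\begin{proof}
Let $\la\mcF_\alpha\ra_{\alpha<\lambda}$ be the given splitter. By compactness, there are finite open covers $\mcA_\alpha$ and $\mcB_\alpha$ such that $\{U\times V:U\in\mcA_\alpha\text{ and }V\in\mcB_\alpha\}$ refines $\mcF_\alpha$. If $\alpha\in A(U)\cap B(V)$, then $U\times V$ is contained in a member of $\mcF_\alpha$. This proves the first assertion. If $\la\mcA_\alpha\ra_{\alpha<\lambda}$ is not a \splitter{\lambda}{\lambda} of $X$, then $\card{A(U)}=\lambda$ for some nonempty open $U$, and $\la\mcB_\alpha\ra_{\alpha\in A(U)}$ is a \splitter{\lambda}{\lambda} of $Y$.
\end{proof}

\begin{definition}
An ideal $\mcI$ of countable subsets of a set $Z$, containing all finite subsets of $Z$, is a \emph{P-ideal} if for every sequence $\la a_n\ra_{n<\omega}$ in $\mcI$ there exists $a\in\mcI$ such that each $a_n\setminus a$ is finite. The \emph{P-ideal dichotomy} (PID) asserts that, for every such $\mcI$, either $Z$ has an uncountable subset all of whose countable subsets are in $\mcI$, or $Z$ is a countable union of sets that have no infinite subset in $\mcI$.
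\end{definition}

PID is due to Abraham and Todor\v{c}evi\'c~\cite{abrahamtod} for $Z=\omega_1$, which is the only case we use, and to Todor\v{c}evi\'c~\cite{todpid} in general. The Proper Forcing Axiom implies both PID and $\cardb>\omega_1$. The next lemma is a standard application of these two hypotheses.

\begin{lemma}\label{LEMdichotomy}
Assume PID and $\cardb>\omega_1$. Let $Z\subseteq\omega_1$ be uncountable and let $\mcE$ be a family of at most $\omega_1$ subsets of $\omega_1$. Then there is an uncountable $Z'\subseteq Z$ satisfying one of the following.
\begin{enumerate}
\item $Z'\cap E$ is finite for all $E\in\mcE$.
\item Every infinite subset of $Z'$ has infinite intersection with some $E\in\mcE$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mcI$ be the ideal of countable subsets of $Z$ that have finite intersection with every $E\in\mcE$. The two alternatives of PID for $\mcI$ yield (1) and (2), respectively, so it suffices to show that $\mcI$ is a P-ideal. Suppose $a_n\in\mcI$ for all $n<\omega$, and let $\bigcup_{n<\omega}a_n\subseteq\{\alpha_k:k<\omega\}$. For each $E\in\mcE$, choose $g_E\in\omega^\omega$ such that $a_n\cap E\subseteq\{\alpha_k:k<g_E(n)\}$ for all $n$. Choose $g\in\omega^\omega$ eventually dominating every $g_E$. Then $a=\bigcup_{n<\omega}(a_n\setminus\{\alpha_k:k<g(n)\})$ is in $\mcI$, and each $a_n\setminus a$ is finite.
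\end{proof}

\begin{lemma}\label{LEMpidsplitter}
Assume PID and $\cardb>\omega_1$. Suppose $X$ and $Y$ are compacta of weight at most $\omega_1$ and $X\times Y$ has an \splitter{\omega_1}{\omega}. Then so does $X$ or $Y$.
\end{lemma}
\begin{proof}
Suppose neither does, and use the notation of Lemma~\ref{LEMrectangles}. Fix bases of $X$ and $Y$ of size at most $\omega_1$. Apply Lemma~\ref{LEMdichotomy} to $\omega_1$ and the sets $A(U)$ with $U$ basic, obtaining an uncountable set $Z_0$. Alternative (1) would make $\la\mcA_\alpha\ra_{\alpha\in Z_0}$ an \splitter{\omega_1}{\omega} of $X$, so (2) holds. Next, apply Lemma~\ref{LEMdichotomy} to $Z_0$ and the sets $B(V)$ with $V$ basic, obtaining an uncountable $Z_1\subseteq Z_0$. Again, (2) holds. Hence, we may choose $U$ such that $Z_1\cap A(U)$ is infinite, and then $V$ such that $Z_1\cap A(U)\cap B(V)$ is infinite. This contradicts Lemma~\ref{LEMrectangles}.
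\end{proof}

\begin{theorem}\label{THMpid}
Assume PID and $\cardb>\omega_1$. If $X$ and $Y$ are compacta of weight at most $\omega_1$, then $\Nt(X\times Y)\geq\min\{\Nt(X),\Nt(Y)\}$.
\end{theorem}
\begin{proof}
Set $\kappa=\Nt(X\times Y)$. Since $\Nt(X)\leq\omega_2$, we may assume $\kappa\leq\omega_1$. First, suppose that no point of $X\times Y$ has a countable local base. By Lemma~\ref{LEMgetsplitter}, $X\times Y$ has an \splitter{\omega_1}{\kappa}. One of the factors then has an \splitter{\omega_1}{\kappa}, by Lemma~\ref{LEMrectangles} if $\kappa=\omega_1$ and by Lemma~\ref{LEMpidsplitter} if $\kappa=\omega$. By Lemma~\ref{LEMupper}, that factor has Noetherian type at most $\kappa$.

Now suppose that some $\la p,q\ra\in X\times Y$ has a countable local base. We claim that each of $X$ and $Y$ has a base $\bigcup_{n<\omega}\mcD_n$ such that, for each $n$, every nonempty open set is contained in fewer than $\kappa$ members of $\mcD_n$. By symmetry, it is enough to treat $Y$. Let $\{U_n:n<\omega\}$ be a local base at $p$ and let $\mcC$ be a \oplike{\kappa} base of $X\times Y$. For $C\in\mcC$, let $C_n$ be the largest open subset of $Y$ with $U_n\times C_n\subseteq C$. Set $\mcD_n=\{C_n:C\in\mcC\}\setminus\{\emptyset\}$. If $V\subseteq Y$ is open and $y\in V$, then some $C\in\mcC$ satisfies $\la p,y\ra\in C\subseteq X\times V$; hence, $y\in C_n\subseteq V$ for some $n$. Moreover, $V\subseteq C_n$ implies $U_n\times V\subseteq C$, and for fixed $n$ this holds for fewer than $\kappa$ sets $C\in\mcC$. This proves the claim.

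If $\kappa=\omega_1$, then the bases given by the claim are \oplike{\omega_1}, and we are done. Suppose $\kappa=\omega$. If $X$ has an isolated point, then $Y$ is homeomorphic to an open subspace of $X\times Y$, so $\Nt(Y)=\omega$. Otherwise, no point of $X\times Y$ has a finite local base. By Lemmas~\ref{LEMgetsplitter} and \ref{LEMrectangles}, one of the factors then has an \splitter{\omega}{\omega} $\la\mcF_n\ra_{n<\omega}$. Let $\la\mcD_n\ra_{n<\omega}$ be as in the claim for that factor. The nonempty sets $D\cap F$ with $n<\omega$, $D\in\mcD_n$, and $F\in\mcF_n$ form a base. A nonempty open set is contained in such a set for only finitely many $n$, and in only finitely many such sets for each $n$. Thus, this base is \oplike{\omega}.
\end{proof}

\begin{corollary}
Assume PID. Then $\cardb=\omega_1$ if and only if there are compacta $X$ and $Y$ of weight $\omega_1$ such that $\Nt(X\times Y)<\min\{\Nt(X),\Nt(Y)\}$.
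\end{corollary}
\begin{proof}
The two directions are Theorems~\ref{THMsmallb} and \ref{THMpid}.
\end{proof}

\begin{remark}
By the same two theorems, examples of weight $\omega_1$ exist under CH and do not exist under the Proper Forcing Axiom. For other statements that PID reduces to inequalities between cardinal characteristics, see Raghavan and Todor\v{c}evi\'c~\cite{raghavantod}.
\end{remark}

\section{Questions}

\begin{question}
Does ZFC prove that \eqref{EQdrop} holds for two compacta of weight $\omega_2$?
\end{question}

\begin{question}
Can two homogeneous compacta satisfy \eqref{EQdrop}?
\end{question}

\begin{question}
Which functions on $\Fin(I)$, not necessarily order-reversing, are of the form $s\mapsto\Nt(\prod_{i\in s}X_i)$ for some compacta $X_i$?
\end{question}

\begin{thebibliography}{99}

\bibitem{abkr}
U. Abraham, R. Bonnet, W. Kubi\'s, and M. Rubin, \emph{On poset Boolean algebras}, Order \textbf{20} (2003), 265--290.

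\bibitem{abrahamtod}
U. Abraham and S. Todor\v{c}evi\'c, \emph{Partition properties of $\omega_1$ compatible with CH}, Fund. Math. \textbf{152} (1997), 165--181.

\bibitem{oif}
Z. Balogh, H. Bennett, D. Burke, G. Gruenhage, D. Lutzer, and J. Mashburn, \emph{OIF spaces}, Questions Answers Gen. Topology \textbf{18} (2000), 129--141.

\bibitem{erdosrado}
P. Erd\H{o}s and R. Rado, \emph{A partition calculus in set theory}, Bull. Amer. Math. Soc. \textbf{62} (1956), 427--489.

\bibitem{galvin}
F. Galvin, \emph{Chain conditions and products}, Fund. Math. \textbf{108} (1980), 33--48.

\bibitem{kms}
M. Kojman, D. Milovich, and S. Spadaro, \emph{Noetherian type in topological products}, Israel J. Math. \textbf{202} (2014), 195--225. Numbering as in arXiv:1012.3966.

\bibitem{kunen}
K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, Amsterdam, 1980.

\bibitem{malykhin}
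V. I. Malykhin, \emph{On Noetherian spaces}, Seminar on General Topology, Moskov. Gos. Univ., Moscow, 1981, 51--59 (Russian).

\bibitem{milovich}
D. Milovich, \emph{Splitting families and the Noetherian type of $\beta\omega\setminus\omega$}, J. Symbolic Logic \textbf{73} (2008), 1289--1306.

\bibitem{peregudov}
S. A. Peregudov, \emph{On the Noetherian type of topological spaces}, Comment. Math. Univ. Carolin. \textbf{38} (1997), 581--586.

\bibitem{ps}
S. A. Peregudov and B. \`E. Shapirovski\u{\i}, \emph{A class of compact spaces}, Soviet Math. Dokl. \textbf{17} (1976), 1296--1300.

\bibitem{raghavantod}
D. Raghavan and S. Todor\v{c}evi\'c, \emph{Combinatorial dichotomies and cardinal invariants}, Math. Res. Lett. \textbf{21} (2014), 379--401.

\bibitem{shelah}
S. Shelah, \emph{The colouring existence theorem revisited}, Acta Math. Hungar. \textbf{159} (2019), 1--26. Numbering as in arXiv:1311.1026.

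\bibitem{toddirected}
S. Todor\v{c}evi\'c, \emph{Directed sets and cofinal types}, Trans. Amer. Math. Soc. \textbf{290} (1985), 711--723.

\bibitem{todpartition}
S. Todor\v{c}evi\'c, \emph{Partition Problems in Topology}, Contemp. Math. \textbf{84}, Amer. Math. Soc., Providence, 1989.

\bibitem{todpid}
S. Todor\v{c}evi\'c, \emph{A dichotomy for P-ideals of countable sets}, Fund. Math. \textbf{166} (2000), 251--267.

\end{thebibliography}

\end{document}
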